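# The weakly singular Cucker–Smale equation: the uniform-in-time mean-field limit in every dimension, and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cucker–Smale model with weight $|x|^{-\beta}$ for all $0<\beta<1$. In every dimension we construct global measure solutions, and we prove the uniform-in-time mean-field limit for generic compactly supported data. In dimension one we prove uniqueness for all data with finite second moment, which answers a question of Peszek and Poyato. We also show that the optimal Wasserstein stability exponent is $(1-\beta)^2$. In every dimension $d\ge2$ we construct a datum for which both uniqueness and the mean-field limit fail, so "generic" cannot be replaced by "all".

## 1. Introduction

Fix $d\ge1$ and $0<\beta<1$. Put
$$\alpha=1-\beta,\qquad \psi(x)=|x|^{-\beta},\qquad \Psi(s)=\operatorname{sgn}(s)|s|^{\alpha}/\alpha,$$
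with $\psi(0)=\infty$ and $\infty\cdot0=0$. For masses $m_i>0$ with sum $1$, the particle system is
$$\dot x_i=v_i,\qquad \dot v_i=\sum_{j}m_j\psi(x_j-x_i)(v_j-v_i).\tag{1}$$
A *particle solution* is a locally absolutely continuous solution with $\psi(x_i-x_j)|v_i-v_j|\in L^1_{\rm loc}$ for all $i,j$. With $z=(x,v)$, the kinetic equation is
$$\partial_t\mu+v\cdot\nabla_x\mu+\operatorname{div}_v\Big(\mu\int\psi(x-x')(v'-v)\,d\mu_t(z')\Big)=0.$$
Unless another measure is shown, $\int,\iint,\iiint$ denote integration in $z,z',z''$ against copies of $\mu_t$. The $x$-marginal of $\mu_t$ is $\rho_t$.

**Definition.** A *weak solution* is a narrowly continuous curve of probability measures $\mu_t$, with locally bounded second moments, such that $\iint\psi(x-x')|v-v'|^2\in L^1_{\rm loc}([0,\infty))$ and, for all $\varphi\in C_c^\infty(\mathbb R^{2d})$,
$$\frac d{dt}\int\varphi=\int v\cdot\nabla_x\varphi-\frac12\iint\psi(x-x')(v-v')\cdot\big(\nabla_v\varphi(z)-\nabla_v\varphi(z')\big)\tag{2}$$
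in time-integrated form.

For $d=1$ this is the notion used in [PP]. The empirical measure $\sum m_i\delta_{(x_i,v_i)}$ of a particle solution is a weak solution.

Let $\mathcal P_2$ be the set of probability measures with finite second moment. Let $\mathcal K_R$ be the set of those supported in $\{|x|\le R,\ |v|\le R\}$ with zero mean velocity. The last condition is a Galilean normalization. With the distance $W_1$, $\mathcal K_R$ is a compact metric space in which equal-mass empirical measures are dense.

### Previous results

* Choi and Zhang [CZ, Theorem 4.1] obtained the uniform-in-time mean-field limit for $d=1$ and compactly supported data. Their uniqueness statement there is among limits of particle systems. They use the first-order reduction of [HKPZ, ZZ], and they leave $d\ge2$ open.
* Peszek and Poyato [PP, Theorem 1.2] proved existence and uniqueness in $\mathcal P_2$ for $d=1$ and $\beta\le2/3$. For $\beta>2/3$, their existence result requires $\iint|\omega-\omega'|^{(2-3\beta)/(1-\beta)}<\infty$ at $t=0$, where $\omega=v+\Psi*\rho_t$. Their uniqueness result requires this bound a priori at all times. Whether other solutions exist is left open in [PP, Remark 1.3(ii)]. Their results for $d\ge2$ concern a different, matrix-valued weight.
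* For (1) in general dimension, Peszek constructed piecewise weak solutions for $\beta<1$ [P1], and unique absolutely continuous solutions for $\beta<1/2$ [P2].
* For $\beta<1/2$, Mucha and Peszek [MP] proved existence of kinetic solutions for compactly supported data. They proved uniqueness for finitely supported data, within a class defined by a support-propagation condition. For sufficiently integrable densities, local-in-time well-posedness is proved in [CCH].

### New results

**Theorem 1 (every dimension).** Let $d\ge1$ and $0<\beta<1$.

1. Every $\mu_0\in\mathcal P_2$ has a global weak solution.
2. System (1) has a unique global particle solution for every initial state. Its empirical measure is the only weak solution with that datum.
3. Let $\mu^n$ be weak solutions, for example empirical measures of (1), with $\mu_0^n\to\mu_0$ in $\mathcal K_R$. Then there is a weak solution $\mu$ with datum $\mu_0$ such that, along a subsequence,
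$$\sup_{t\ge0}W_p(\mu^n_t,\mu_t)\to0\qquad(1\le p<\infty).$$
4. The data with exactly one weak solution form a dense $G_\delta$ subset of $\mathcal K_R$. For these data the whole sequence in part 3 converges.

**Theorem 2 (dimension one).** Let $d=1$ and $0<\beta<1$. Every $\mu_0\in\mathcal P_2$ has exactly one weak solution. For $\mu_0,\tilde\mu_0\in\mathcal K_R$ and $1\le p\le\infty$,
$$\sup_{t\ge0}W_p(\mu_t,\tilde\mu_t)\le C(\beta,R)\,W_p(\mu_0,\tilde\mu_0)^{(1-\beta)^2}.\tag{3}$$
The exponent is optimal for every $p$, already for three particles in $\mathcal K_1$.

In particular, the constant in the Lipschitz estimate stated in [CZ, Theorem 4.1(ii)] cannot be uniform over data with a common bounded support.

**Theorem 3 (failure for $d\ge2$).** Let $d\ge2$ and $0<\beta<1$. There is a countably atomic $\mu_0\in\mathcal K_2$ with two distinct weak solutions. Each is a limit of equal-mass particle solutions with pairwise distinct initial positions, whose initial empirical measures lie in $\mathcal K_2$ and converge to $\mu_0$ in $W_\infty$.

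Interlacing the two sequences shows that the mean-field limit fails for this datum at a finite time.

For $d\ge2$ we do not decide whether every absolutely continuous datum has a unique global solution. For general data we use the symmetrized formulation (2). We do not claim the absolute integrability of the force that [MP] obtain for $\beta<1/2$.

The main new tool for Theorems 1 and 2 is the three-point estimate of Lemma 2. Theorem 3 comes from a cascade of collisions accumulating at $t=0$.

## 2. Preliminaries

We use three elementary inequalities. For $0<\gamma<1$ and vectors $p,q$,
$$\int_0^1|(1-\theta)p+\theta q|^{-\gamma}d\theta\le C_\gamma(|p|+|q|)^{-\gamma},\tag{4}$$
because $|(1-\theta)p+\theta q|\ge\big|(1-\theta)|p|-\theta|q|\big|$. If $e$ is a unit vector and $e\cdot\dot r\ge c>0$ on an interval $I$, then
$$\int_E\psi(r(t))\,dt\le C(c,\beta)|E|^\alpha\qquad(E\subset I\text{ measurable}).\tag{5}$$
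Finally,
$$|\psi(r)-\psi(\bar r)|\le|r-\bar r|\min(|r|,|\bar r|)^{-1-\beta}.\tag{6}$$

**Test functions.** The last integrand in (2) is bounded by
$$\operatorname{Lip}(\nabla_v\varphi)\big(\psi(x-x')|v-v'|^2+|x-x'|^\alpha|v-v'|\big).\tag{7}$$
It vanishes almost everywhere on $\{x=x'\}$, since finite dissipation forces $v=v'$ almost everywhere there.

By truncation, mollification and dominated convergence, (2) extends to $C^1$ functions $\varphi(t,z)$ with uniformly Lipschitz $\nabla_z\varphi$ and $|\partial_t\varphi|\le C(1+|z|^2)$. The term $\int\partial_t\varphi$ is then added on the right. In particular, $\int v$ is conserved and $\int|v|^2$ is nonincreasing. Hence the second moments on $[0,T]$ are controlled by the initial ones.

**Product rule.** Let $\Theta(z,z')$ be smooth and symmetric, with bounded Hessian. Then $\frac d{dt}\iint\Theta$ equals the right side of (2) with $\varphi=2\int\Theta(\cdot,z')\,d\mu_t(z')$. To see this, write
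$$\iint\Theta\,d\mu_t d\mu_t-\iint\Theta\,d\mu_s d\mu_s=\iint\Theta\,d(\mu_t+\mu_s)\,d(\mu_t-\mu_s).$$
Apply (2) on each interval of a partition, and refine the partition, using (7) for domination.

**Superposition.** We use [AGS, Theorem 8.2.1]. It states that a narrowly continuous probability solution of $\partial_t\nu+\operatorname{div}(u\nu)=0$, with $u\in L^2(d\nu_t\,dt)$, is the family of time marginals of a probability measure on integral curves of $u$.

If $Y(t,x)$ is smooth, its law $\nu_t$ under $\mu_t$ solves a continuity equation. The velocity field is the conditional expectation of $(\partial_t+v\cdot\nabla_x)Y$ given $Y$. Thus, for bounded $k$,
$$|(\partial_t+v\cdot\nabla_x)Y|\le k(t)\ \text{ on }\operatorname{supp}\mu_t\quad\Longrightarrow\quad W_\infty(\nu_s,\nu_t)\le\int_s^tk.\tag{8}$$

The next lemma is the usual maximum principle and flocking estimate. See [S] for related results on weak solutions with rough kernels.

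**Lemma 1.** Let $\mu$ be a weak solution. A bound $|v|\le R$ on the support persists in time, and compact support persists. If $\mu_0\in\mathcal K_R$, there are $\ell$, $C$ and $\lambda=(2\ell)^{-\beta}$, depending only on $\beta,R$, such that
$$|x|\le\ell,\quad|v|\le Re^{-\lambda t}\ \text{ on }\operatorname{supp}\mu_t,\qquad W_1(\mu_s,\mu_t)\le Ce^{-\lambda s}\quad(t\ge s).$$

*Proof.* Fix a smooth convex function $\eta$, with bounded $\eta''$, that vanishes exactly on $(-\infty,0]$. By (2), $\int\eta(e\cdot v-R)$ is nonincreasing for every unit vector $e$. So $|v|\le R$ persists, and (8) with $Y=x$ gives finite speed of propagation.

Choose $\ell$ with $R+R(2\ell)^\beta<\ell$. As long as $|x|\le\ell$ on the support, we have $\psi(x-x')\ge\lambda$. Since $\int v=0$, for $p\ge2$ we get
$$\frac d{dt}\int|v|^p\le-\frac{p\lambda}2\iint(v-v')\cdot(|v|^{p-2}v-|v'|^{p-2}v')=-p\lambda\int|v|^p.$$
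Letting $p\to\infty$ gives $|v|\le Re^{-\lambda t}$, and hence $|x|\le R+R/\lambda<\ell$. By finite speed of propagation these bounds hold for all time. The last assertion follows from (8) and $W_1(\mu_t,\rho_t\otimes\delta_0)\le Re^{-\lambda t}$. ∎

## 3. The three-point estimate and compactness

Put $D=\operatorname{diam}\{x,x',x''\}$. Note that $D\le|x-x''|+|x'-x''|$.

**Lemma 2 (three-point estimate).** Every weak solution on $[0,T]$ satisfies
$$\int_0^T\iiint D^{-\beta}|v-v'|\,dt\le3\sqrt d\iint|v-v'|\,d\mu_0\,d\mu_0.$$

The relative velocity appears here to the first power, whereas the energy controls only its square.

*Proof.* Let $u$ be one coordinate of $v$, and let $\chi_\epsilon(s)=\sqrt{\epsilon^2+s^2}$. The product rule gives
$$\frac d{dt}\iint\chi_\epsilon(u-u')=-\iiint\psi(x-x')(u-u')\big[\chi_\epsilon'(u-u'')-\chi'_\epsilon(u'-u'')\big].$$
The triple integrand is nonnegative. Let $S$ be the set where $u''$ lies in the closed interval between $u$ and $u'$. Fatou's lemma, as $\epsilon\to0$, gives
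$$\int_0^T\iiint\psi(x-x')|u-u'|\mathbf 1_S\,dt\le\iint|u-u'|\,d\mu_0\,d\mu_0.$$
Among any three real numbers, one lies between the other two. So the sum of the three cyclic permutations of the last integrand is at least
$$D^{-\beta}\operatorname{diam}\{u,u',u''\}\ge D^{-\beta}|u-u'|.$$
Integrate this inequality and sum over the coordinates. ∎

The next estimate uses a functional of interaction Morawetz type.

**Lemma 3.** Fix $\gamma\in(\beta,1)$. A weak solution with compactly supported datum satisfies
$$\int_0^T\iint|x-x'|^{-\gamma}|v-v'|^2\,dt\le C,$$
where $C$ depends only on $d,\beta,\gamma,T$ and an upper bound for $\int|z|^2d\mu_0$.

*Proof.* Let $B(x)=x(\epsilon^2+|x|^2)^{-\gamma/2}$. Then
$$\nabla B\ge(1-\gamma)(\epsilon^2+|x|^2)^{-\gamma/2}\,{\rm Id},\qquad|\nabla B|\le C|x|^{-\gamma}.$$
The quantity $M=\iint B(x-x')\cdot(v-v')$ is bounded in terms of the second moments. The support is compact, so the product rule applies:
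$$\dot M=\iint\nabla B(x-x')(v-v')\cdot(v-v')-\iiint\psi(x-x')(v-v')\cdot\big[B(x-x'')-B(x'-x'')\big].$$
By (4), the triple integrand is bounded in absolute value by
$$C|x-x'|^\alpha D^{-\gamma}|v-v'|\le CD^{\alpha-\gamma}|v-v'|\le C(D^{-\beta}+D)|v-v'|.$$
Integrate in time, apply Lemma 2, and let $\epsilon\to0$. ∎

**Lemma 4.** Let $\mu^n$ be weak solutions whose data are compactly supported, have uniformly bounded second moments, and converge narrowly to $\mu_0$. Then a subsequence converges in $W_1$, locally uniformly in time, to a weak solution with datum $\mu_0$.

*Proof.* On $[0,T]$ the second moments are bounded, so all $\mu_t^n$ lie in one $W_1$-compact set. Fix $\varphi\in C_c^\infty$. Split the last integrand of (2) with a continuous cutoff between $|x-x'|=r$ and $|x-x'|=2r$.

By (7) and Lemma 3, the inner part has absolute integral at most $C(r^{\gamma-\beta}+r^\alpha)$ over $[0,T]$, uniformly in $n$. The outer part is continuous and bounded by $Cr^{-\beta}|v-v'|$. Hence, for $0<r<1$,
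$$\Big|\int\varphi\,d(\mu_t^n-\mu_s^n)\Big|\le C(r^{\gamma-\beta}+r^\alpha+r^{-\beta}|t-s|).$$
Arzelà–Ascoli gives a convergent subsequence. The bound of Lemma 3 passes to the limit by lower semicontinuity. So the limit has finite dissipation, and its inner part satisfies the same estimate. Now let $n\to\infty$ in (2), and then $r\to0$. ∎

## 4. Proof of Theorem 1

### Existence of particle solutions

Merge particles that have identical states. Solve (1) with the smooth weight
$$\psi_\epsilon(x)=(\epsilon^2+|x|^2)^{-\beta/2}\le\psi(x).$$
In a small fixed neighbourhood of the initial state, each pair satisfies either $|x_i-x_j|\ge c$, or $e\cdot(v_i-v_j)\ge c$ for a fixed unit vector $e$. By (5), $\int_E\psi_\epsilon(x_i-x_j)\,dt\le C|E|^\alpha$ for $E\subset[0,1]$, as long as the solution stays in this neighbourhood.

Therefore the solutions stay there for a time independent of $\epsilon$. They are equicontinuous, and their forces are uniformly integrable. In any limit, each pair coincides at most once on this time interval. Arzelà–Ascoli and Vitali's theorem give a local particle solution.

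Suppose a particle solution exists on $[0,T^*)$ with $T^*<\infty$. The terms with $z''=z$ in Lemma 2 give $\int_0^{T^*}\psi(x_i-x_j)|v_i-v_j|\,dt<\infty$. So the solution extends absolutely continuously to $T^*$ and can be restarted. Maximal solutions are thus global.

### Uniqueness for finitely supported data

Let $\mu_0=\sum m_i\delta_{(x_i^0,v_i^0)}$ have distinct atoms, and let $\mu$ be any weak solution. Several atoms may have the same position. Below, $t>0$ is small and constants may depend on $\mu_0$.

*Localization.* Choose a smooth map $\pi$ equal to $x_i^0$ near each $x_i^0$. Put $y=x-\pi(x)$ and $w=y-tv$. By finite speed of propagation, on the support of $\mu_t$ we have $|y|\le Ct$ and
$$(\partial_t+v\cdot\nabla_x)w=0,\qquad\psi(x-x')|y-y'|\le C_0t^\alpha.$$
Test with $\varphi=\eta(e\cdot w-C_0t^{1+\alpha})$, where $\eta$ is as in Lemma 1. Write $k(z)=\eta'(e\cdot w-C_0t^{1+\alpha})\ge0$. Since $t(v-v')=(y-y')-(w-w')$,
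$$\frac d{dt}\int\varphi=-(1+\alpha)C_0t^\alpha\int k+\frac12\iint\psi(x-x')\,e\cdot\big[(y-y')-(w-w')\big]\big(k(z)-k(z')\big).$$
The $w$-term is nonpositive by convexity. The $y$-term is at most $C_0t^\alpha\int k$. So $\int\varphi$ remains zero for every unit vector $e$, which means
$$|y/t-v|\le C_0t^\alpha\quad\text{on }\operatorname{supp}\mu_t.$$

It follows that the law of $Y=(\pi(x),y/t)$ tends to $\mu_0$ as $t\to0$. Also $|(\partial_t+v\cdot\nabla_x)Y|=|w|/t^2\le C_0t^{-\beta}$. Apply (8) on $[s,t]$ and let $s\to0$. The law of $Y$ is then within $W_\infty$-distance $Ct^\alpha$ of $\mu_0$.

Consequently $\mu_t=\sum_i\mu_t^i$, where $\mu^i_t$ has mass $m_i$ and is supported in
$$\{|x-x_i^0-tv_i^0|\le Ct^{1+\alpha},\quad|v-v_i^0|\le Ct^\alpha\}.\tag{9}$$
These sets lie in disjoint fixed neighbourhoods in phase space. Their spatial projections are at mutual distance at least $ct$.

*Comparison.* Let $(x_i,v_i)$ be a particle solution with the same datum. It also satisfies (9), so it is smooth for small $t>0$. Put
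$$\mathcal X=\sum_i\int|x-x_i|^2d\mu^i_t,\qquad\mathcal V=\sum_i\int|v-v_i|^2d\mu_t^i,\qquad\mathcal V^*(t)=\sup_{s\le t}\mathcal V(s).$$
By (2), $\dot{\mathcal X}\le2\sqrt{\mathcal X\mathcal V}$, so $\mathcal X\le t^2\mathcal V^*$. Interactions within one $\mu^i_t$ contribute nonpositively to $\dot{\mathcal V}$. Hence, by (6),
$$\begin{aligned}\dot{\mathcal V}&\le2\sum_{i\ne j}\iint(v-v_i)\cdot\big[\psi(x-x')(v'-v)-\psi(x_i-x_j)(v_j-v_i)\big]d\mu_t^i\,d\mu_t^j\\&\le Ct^{-\beta}\mathcal V+Ct^{-1-\beta}\sqrt{\mathcal X\mathcal V}\le Ct^{-\beta}\mathcal V^*.\end{aligned}$$
Thus $\mathcal V^*(t)\le Ct^\alpha\mathcal V^*(t)$, and $\mathcal V=\mathcal X=0$ for small $t$.

This argument can be restarted at any time up to which $\mu$ agrees with the empirical measure of a global particle solution. That proves global uniqueness of $\mu$. It also shows that atoms never split, so continuity determines the labelled trajectories. Part 2 is proved.

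### Parts 1, 3 and 4

For part 1, approximate $\mu_0$ in $W_2$ by finitely supported measures and apply Lemma 4.

For part 3, take the subsequence from Lemma 4. By Lemma 1,
$$\sup_{t\ge0}W_1(\mu^n_t,\mu_t)\le\sup_{t\le T}W_1(\mu^n_t,\mu_t)+Ce^{-\lambda T}.$$
Let $n\to\infty$ and then $T\to\infty$. The supports are uniformly bounded, so convergence follows for every finite $p$.

For part 4, let $F_k\subset\mathcal K_R$ consist of the data that have two weak solutions at distance at least $1/k$ in $\sup_tW_1$. By part 3, $F_k$ is closed. The set of data with a unique solution is $\bigcap_k(\mathcal K_R\setminus F_k)$, which is dense by part 2. ∎

## 5. Proof of Theorem 2

**Step 1: every weak solution obeys the first-order reduction.** Put
$$U=\Psi*\rho_t,\qquad U_\epsilon=\Psi_\epsilon*\rho_t,\qquad\Psi_\epsilon(s)=\int_0^s\psi_\epsilon.$$
Then $\|U_\epsilon-U\|_\infty\le C\epsilon^\alpha$. By (2),
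$$(\partial_t+v\partial_x)U_\epsilon=\int\psi_\epsilon(x-x')(v-v')\,d\mu_t(z').$$
For $\phi\in C_c^\infty(\mathbb R^2)$, test with $\phi(x,v+U_\epsilon)$, and put $g_\epsilon=(\partial_2\phi)(x,v+U_\epsilon)$. Symmetrizing gives
$$\frac d{dt}\int\phi(x,v+U_\epsilon)=\int v\,(\partial_1\phi)(x,v+U_\epsilon)-\frac12\iint(\psi-\psi_\epsilon)(x-x')(v-v')\big(g_\epsilon(z)-g_\epsilon(z')\big).$$
By (4), uniformly in $\epsilon$,
$$|U_\epsilon(t,x)-U_\epsilon(t,x')|\le C|x-x'|\int D^{-\beta}d\mu_t(z'').$$
Use this bound where $|x-x'|\le1$, and the boundedness of $g_\epsilon$ elsewhere. The double integrand is then dominated by
$$C\psi(x-x')|v-v'|^2+C|v-v'|\Big(1+\int D^{-\beta}d\mu_t(z'')\Big).$$
By Lemma 2, this is integrable in $(t,z,z')$ on bounded time intervals. By dominated convergence, the time integral of the double integral tends to zero.

So the law $\sigma_t$ of $(x,\omega)=(x,v+U(t,x))$ solves
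$$\partial_t\sigma+\partial_x\big((\omega-U(t,x))\sigma\big)=0.$$

**Step 2: uniqueness.** The function $U$ is continuous, and nondecreasing in $x$. So the equation $\dot X=\omega-U(t,X)$ has forward uniqueness.

Let $(X_0,V_0)$ be any random variable with law $\mu_0$. Put $\Omega=V_0+U(0,X_0)$, and let $X_t$ be the integral curve from $X_0$ with $\omega=\Omega$. By superposition, $(X_t,\dot X_t)$ has law $\mu_t$. Thus
$$\dot X_t=\Omega-A(X_t),\qquad A(X)=\mathbb E'\,\Psi(X-X'),\tag{10}$$
where primes denote independent copies.

Represent two solutions in this way, using any coupling of their data, and put $Z=X-\tilde X$. Then
$$\mathbb E\big[Z(A(X)-A(\tilde X))\big]=\tfrac12\mathbb E\mathbb E'\big[(Z-Z')(\Psi(X-X')-\Psi(\tilde X-\tilde X'))\big]\ge0.$$
For equal data and the diagonal coupling, $\Omega=\tilde\Omega$. So $\mathbb EZ^2$ is nonincreasing, and therefore zero. Existence is Theorem 1(1).

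**Step 3: stability.** This step follows the particle computation of [CZ, Section 3]. For data in $\mathcal K_R$, $\mathbb EZ$ is constant. Put $\hat Z=Z-\mathbb EZ$. By Lemma 1, $\Psi'\ge\lambda$ on the relevant interval $[-2\ell,2\ell]$.

Multiply the equation for $\hat Z$ by $|\hat Z|^{p-2}\hat Z$ and symmetrize as above. For $1<p<\infty$ this gives
$$\frac1p\frac d{dt}\|\hat Z\|_p^p\le\|\Omega-\tilde\Omega\|_p\|\hat Z\|_p^{p-1}-\lambda\|\hat Z\|_p^p.$$
Hence $\|Z_t\|_p\le3\|Z_0\|_p+\lambda^{-1}\|\Omega-\tilde\Omega\|_p$. Taking limits in $p$ gives the cases $p=1,\infty$.

Since $\Psi$ is $\alpha$-Hölder, $\|A(X)-A(\tilde X)\|_p\le C\|Z\|_p^\alpha$. Take an optimal initial coupling, with cost $W=W_p(\mu_0,\tilde\mu_0)\le CR$. We obtain in turn
$$\|\Omega-\tilde\Omega\|_p\le CW^\alpha,\qquad\|Z_t\|_p\le CW^\alpha,\qquad\|\dot Z_t\|_p\le CW^{\alpha^2}.$$
This proves (3).

**Step 4: optimality.** Take three equal masses with states $(0,-1)$, $(0,1)$, $(\tau,0)$, where $\tau>0$ is small and fixed. By (10), their velocities change by $O(\tau^\alpha)$ on $[0,2\tau]$. So particles 2 and 3 collide at a time $t^*=\tau(1+O(\tau^\alpha))$.

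Now move the initial position of particle 2 to $\epsilon\ll\tau$, and put $\theta=\Psi(\epsilon)/3$. The vector $(\omega_1,\omega_2,\omega_3)$ changes by $\theta(-1,1,0)+O_\tau(\epsilon)$. Let $Z\in\mathbb R^3$ be the resulting change of positions.

By (4), $\Psi(x_i-x_j)$ changes by at most $C|x_i-x_j|^{-\beta}|Z|$, where $x_i$ are the unperturbed positions. By (5), the coefficient of $|Z|$ has integral $O(\tau^\alpha)$ on $[0,2\tau]$. Therefore
$$Z(t)=t\theta(-1,1,0)+O(\tau^{1+\alpha}\theta)+O_\tau(\epsilon).$$
For small $\epsilon$ this gives $Z_2(t^*)-Z_3(t^*)\ge\tau\theta/2$. By (10), the velocity of particle 3 at time $t^*$ changes by
$$\tfrac13\Psi(Z_2-Z_3)+O_\tau(\theta)\ge c_\tau\epsilon^{\alpha^2}.$$
The three velocities stay separated, so $W_1(\mu_{t^*},\tilde\mu_{t^*})\ge c_\tau'\epsilon^{\alpha^2}$. On the other hand, $W_\infty(\mu_0,\tilde\mu_0)\le\epsilon$. ∎

## 6. Proof of Theorem 3

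It suffices to work in a plane. Let $e_0=(1,0)$ and $e_\pm=(-\frac12,\pm\frac{\sqrt3}2)$. For small rational $\kappa,\tau\in(0,1)$, put
$$b=4/\beta,\qquad t_k=4^{-k}\tau,\qquad c_k=1-t_k^{\alpha/2},\qquad\varepsilon_k=t_k^b.$$
The exponent $b>4$ is chosen so that $t_k^3\varepsilon_k^\alpha=t_k^{b-1}$. The datum is
$$\mu_0=m_*\delta_{(0,0)}+\sum_{k\ge1}\ \sum_{a\in\{0,+,-\}}\kappa t_k^3\,\delta_{(-t_ke_a,\,c_ke_a)},\qquad m_*=1-\frac{\kappa\tau^3}{21}.$$

Fix $n\ge1$, and consider the following finite system.

* The *projectile* $(k,a)$, of *generation* $k\in\{1,\dots,n\}$, starts at $(-t_ke_a,c_ke_a)$. Its mass is $m_k=\kappa t_k^3$ for $k<n$, and $m_n=\sum_{l\ge n}\kappa t_l^3$. Thus $\kappa t_k^3\le m_k\le2\kappa t_k^3$.
* The *target*, indexed by $*$, has mass $m_*$ and starts at the origin.

In the *reference* solution, denoted by bars, the target starts at rest. In the *perturbed* solution it starts with velocity $u_ne_0$, where $u_n=\frac12t_n^{b-1}$. Both sequences of data tend to $\mu_0$ in $W_\infty$.

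By Theorem 1(2), solutions keep the symmetries of their data. In the reference solution the target stays at $0$, and $(k,a)$ stays on $\mathbb Re_a$. In the perturbed solution the target and the projectiles $(k,0)$ stay on $\mathbb Re_0$. Write $x_*=\xi(t)e_0$.

**Proposition.** There are $\kappa,\tau,\zeta>0$, depending only on $\beta$, such that $\xi(\tau)\ge\zeta\tau^b$ for every $n$.

In the proof, $0\le t\le\tau$, and the constants $c,C,C_1,C_2$ depend only on $\beta$. The parameter $\tau$ is chosen last.

### Step 1: geometry of both solutions

Call a pair *parallel* if it consists of two projectiles with the same index $a$. Call every other pair *crossing*. All speeds are at most $1$, by Lemma 1. We claim that:

* (a) $|v_i(t)-v_i(0)|\le1/100$ for every particle.
* (b) For a parallel pair $r=x_{(j,a)}-x_{(k,a)}$ with $j>k$, we have $|\dot r-\sigma e_a|\le\sigma/2$, where $\sigma=c_j-c_k\ge ct_k^{\alpha/2}$.

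We argue by continuity, assuming (a) and (b) up to some time. For small $\tau$, (a) gives $|v_{(k,a)}-e_a|\le1/50$ and $|v_*|\le1/50$. Hence
$$|x_{(k,a)}-(t-t_k)e_a|\le t/50,\qquad|x_*|\le t/50.$$
For each crossing pair, a fixed component of the relative velocity is at least $1/2$. So (5) applies to all crossing pairs.

The intervals $I_k=(t_k/2,2t_k)$ are disjoint, and $|t-t_k|\ge\frac12\max(t,t_k)$ outside $I_k$. So the relative position $r$ of a crossing pair that contains a projectile of generation $k$ satisfies
$$|r|\ge\tfrac{\sqrt3}2|t-t_k|-\tfrac t{25}\ge\tfrac13\max(t,t_k)\qquad(t\notin I_k).\tag{11}$$
Any two projectiles of different generations $k,l$ satisfy
$$|r|\ge\tfrac16\max(t_k,t_l).\tag{12}$$
For crossing pairs, (12) follows from (11) and the disjointness of the $I_k$. For parallel pairs it follows from (b), which makes $r\cdot e_a$ increasing.

Note that $\sum_lm_lt_l^{-2}\le C$. Using (5) for crossing pairs and (12) for parallel pairs, we get
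$$|v_i(t)-v_i(0)|\le Ct^\alpha.\tag{13}$$
This improves (a).

Next take the pair in (b), and let $t\ge2t_k$. Every particle that crosses these two is at distance at least $t/3$ from both. Every other projectile parallel to them, of generation $l$, is at distance at least $t_l/6$ from both. Their mutual interaction contributes at most $C|\dot r|$ to $|\ddot r|$, by (12). Using (6) and $|r|\le t_k+2\sigma t$, we find
$$|\ddot r|\le C(t^{-\beta}|\dot r|+t^{-1-\beta}|r|)\le C(\sigma t^{-\beta}+t_kt^{-1-\beta}).$$
Combining this with (13) on $[0,2t_k]$ gives
$$|\dot r-\sigma e_a|\le Ct_k^\alpha+C\tau^\alpha\sigma\le C\tau^{\alpha/2}\sigma.$$
This improves (b). So all the estimates above hold on $[0,\tau]$.

In the reference solution, the three projectiles of generation $k$ reach the origin together, at a time $s_k\in[\frac{50}{51}t_k,\frac{50}{49}t_k]$. A *colliding pair of generation $k$* is a pair chosen among these three projectiles and the target. It is a crossing pair, and it satisfies
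$$|\bar r(t)|\ge|t-s_k|/2.\tag{14}$$
Every noncolliding pair satisfies (12).

### Step 2: upper bounds for the perturbation

Let $\delta$ denote "perturbed minus reference". Define the nondecreasing functions
$$h(t)=\max(t,t_n)^{b-1},\qquad g_k(t)=\mathbf 1_{\{t\ge t_k/2\}}\,\varepsilon_k\big(\varepsilon_k+(s_k-t)_+\big)^{-\beta}.$$
We have $g_k\le\varepsilon_k^\alpha$, with equality for $t\ge s_k$. Also
$$\int_0^tg_k\le C\tau^\alpha\varepsilon_k+\varepsilon_k^\alpha(t-s_k)_+,\tag{15}$$
$$\sum_km_kt_k^{-\theta}g_k(t)\le2\kappa\sum_{t_k\le2t}t_k^{b-1-\theta}\le C\kappa t^{-\theta}h(t)\qquad(0\le\theta\le2).\tag{16}$$

We prove by continuity that, for a suitable constant $L\ge1$,
$$|\delta v_*|\le h,\qquad|\delta v_{(k,a)}|\le h+Lg_k.\tag{17}$$
These inequalities are strict at $t=0$. Assume them up to time $t$. Take $\tau$ so small that $L\tau^\alpha\le1/16$. The constants below do not depend on $L$.

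For a pair with $r=x_j-x_i$, put $J_{ij}(t)=\int_0^t\psi(r)\dot r\,ds$. Then $v_i(t)-v_i(0)$ is the sum of the $J_{ij}$, weighted by the masses of the particles $j$. Let $\Phi$ be the sum of the bounds in (17) for $i$ and $j$. The initial positions agree, so $|\delta\dot r|\le\Phi$ and $|\delta r|\le t\Phi$. Moreover,
$$|\delta J_{ij}(t)|\le\int_0^t\psi(r)\Phi\,ds+2\int_0^t|\psi(r)-\psi(\bar r)|\,ds.\tag{18}$$

*Noncolliding pairs.* Let $i$ have generation $k$ and let $j$ have generation $l\ne k$. By (6) and (12),
$$|\delta J_{ij}|\le C(t\,t_l^{-\beta}+t^2t_l^{-1-\beta})(h+Lg_k+Lg_l).$$
Multiply by $m_l$ and sum, using (16). These pairs contribute at most $CL\tau^\alpha(h+g_k)$ to $|\delta v_i|$.

*Colliding pairs of generation $k$.* Here $\Phi\le2h+2Lg_k$. By (5), the first integral in (18) is at most $Ct^\alpha\Phi(t)$. By (6) and (11), the same bound holds for the part of the second integral outside $I_k$.

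For $s\in I_k$, (15) and (17) give
$$|\delta r(s)|\le C_1\varepsilon_k+2L\varepsilon_k^\alpha(s-s_k)_+,\tag{19}$$
with $C_1\ge1$ and $2L\varepsilon_k^\alpha\le1/8$. Split $I_k$ into two parts.

* The part $|s-s_k|\le8C_1\varepsilon_k$ contributes at most $C\varepsilon_k^\alpha$, by (5). If it meets $[0,t]$, then $\varepsilon_k^\alpha\le Cg_k(t)$.
* On the remaining part, (14) and (19) give $|r|,|\bar r|\ge|s-s_k|/4$. By (6), the integrand is at most
$$C\varepsilon_k|s-s_k|^{-1-\beta}+CL\varepsilon_k^\alpha|s-s_k|^{-\beta}\mathbf 1_{\{s>s_k\}}.$$
Its integral over this part, up to time $t$, is at most $C(1+L\tau^\alpha)g_k(t)$.

So a colliding pair satisfies $|\delta J_{ij}|\le Cg_k+C\tau^\alpha h$.

Every pair containing the target is colliding. Summing over pairs, and using (16) and $u_n\le h/2$, we obtain
$$|\delta v_*|\le\big(\tfrac12+C\kappa+C\tau^\alpha\big)h,\qquad|\delta v_{(k,a)}|\le C_2g_k+CL\tau^\alpha h.\tag{20}$$
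Choose $L=\max(1,C_2)$, then $\kappa$ small, then $\tau$ small. Then (20) strictly improves (17). The right sides of (17) are nondecreasing, so the continuity argument closes. Thus (17) and (20) hold on $[0,\tau]$. From now on $L$ and $\kappa$ are fixed.

### Step 3: each collision pushes the target along $e_0$

Consider the pair formed by the target and $(k,a)$. Write
$$r=x_{(k,a)}-x_*=p\,e_a+q\,e_a^\perp.$$
Then $\dot p\ge1/2$, $\bar q=0$ and $p(0)=\bar p(0)$. Define
$$G_{k,a}(t)=\int_0^t\big(|p|^{-\beta}-(p^2+q^2)^{-\beta/2}\big)\dot p\,ds\ \ge0.$$
We have the exact identity
$$\delta J_{*,(k,a)}=\big(\Psi(p)-\Psi(\bar p)-G_{k,a}\big)e_a+\Big(\int_0^t\psi(r)\dot q\,ds\Big)e_a^\perp.$$
For $a=0$ we have $q\equiv0$, so $G_{k,0}=0$. For $a=\pm$ we have $e_a\cdot e_0=-1/2$. Hence
$$\dot\xi=u_n+\frac12\sum_km_k(G_{k,+}+G_{k,-})+\mathcal R,$$
where $\mathcal R$ collects the other terms of the identity. By (4), (5) and (17), these terms satisfy
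$$|\Psi(p)-\Psi(\bar p)|\le C|\bar p|^{-\beta}\,t\,(h+g_k),\qquad\Big|\int_0^t\psi(r)\dot q\,ds\Big|\le Ct^\alpha(h+g_k).$$
By (5) and (16), $\int_0^t|\mathcal R|\le C\tau^\alpha th(t)$. Therefore
$$\xi(t)\ge u_nt+\frac12\sum_km_k\int_0^tG_{k,+}\,ds-C\tau^\alpha th(t).\tag{21}$$

### Step 4: the cascade

Put $s_0=t_0=\tau$. For a small $\zeta\le1/4$, we prove by downward induction that
$$\xi(s_k)\ge\zeta\varepsilon_k\qquad(k=n,n-1,\dots,0).\tag{22}$$
For $k=n$, (21) gives $\xi(s_n)\ge(0.49-C\tau^\alpha)\varepsilon_n\ge\zeta\varepsilon_n$.

Assume (22) for some $k\ge1$, and consider the projectile $(k,+)$. By (19), $|p(s_k)|\le C_1\varepsilon_k$. Since $\dot p\ge1/2$, the coordinate $p$ sweeps through all of $[-\varepsilon_k,\varepsilon_k]$ during the window
$$|s-s_k|\le2(C_1+1)\varepsilon_k.$$
For small $\tau$ this window lies in $I_k$. On it, (15) and (20) give
$$|\xi(s)-\xi(s_k)|+|\delta x_{(k,+)}(s)|\le C\tau^\alpha\varepsilon_k.$$
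Now $q=(\delta x_{(k,+)}-\xi e_0)\cdot e_+^\perp$, and $|e_0\cdot e_+^\perp|=\sqrt3/2$. If $\tau$ is small in terms of $\zeta$, then $|q|\ge\zeta\varepsilon_k/2$ throughout the window. So for $t\ge2t_k$,
$$G_{k,+}(t)\ge\int_{-\zeta\varepsilon_k}^{\zeta\varepsilon_k}\Big(|p|^{-\beta}-\big(p^2+\tfrac14\zeta^2\varepsilon_k^2\big)^{-\beta/2}\Big)dp=c(\zeta\varepsilon_k)^\alpha.$$
We have $s_{k-1}-2t_k\ge t_k$ and $t_km_k\varepsilon_k^\alpha\ge\kappa\varepsilon_k=4^{-b}\kappa\varepsilon_{k-1}$. Thus (21) yields
$$\xi(s_{k-1})\ge(c\kappa\zeta^\alpha-C\tau^\alpha)\,\varepsilon_{k-1}.$$
Because $\alpha<1$, we can choose $\zeta$ with $c\kappa\zeta^\alpha\ge2\zeta$. Then choose $\tau$ small, independently of $k$ and $n$. This proves (22), and the case $k=0$ is the Proposition.

### Conclusion

Apply Lemma 4 to the reference and perturbed sequences. We get two weak solutions with datum $\mu_0$. At time $\tau$, the spatial marginal of the first has an atom of mass at least $m_*>1/2$ at the origin. That of the second has an atom of mass at least $m_*$ at a point $\xi e_0$ with $\xi\ge\zeta\tau^b$. So the two solutions differ.

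It remains to put the approximations in the stated form. A Galilean boost of size $O(u_n)$ puts the perturbed data in $\mathcal K_2$ and does not change the limit. All masses are rational, so each atom can be split into coincident particles of one common mass. Finally, by Lemma 4 and Theorem 1(2), solutions depend continuously on the datum at every finitely supported datum. We may therefore separate the initial positions by amounts small enough to leave both limits unchanged. ∎

**Remark.** Step 1 and Fatou's lemma show that both solutions satisfy $\int_0^\tau\iint\psi(x-x')|v-v'|\,dt<\infty$. So on $[0,\tau]$ they also solve the equation in the ordinary distributional sense. The nonuniqueness is not caused by the symmetrization in (2).
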